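\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cS}{\mathcal{S}}

\title{Level repulsion and large spacings in dynamically localized chaotic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Level spacings under dynamical localization}
\institute{}

\abstract{We determine both ends of the level spacing distribution in the many-channel disordered wire, the standard statistical model of dynamically localized chaotic eigenstates, for every ratio of the length $L$ to the localization length $\xi$. The level repulsion is never fractional. With time-reversal symmetry it is linear, and its amplitude is given exactly by a $2\times2$ matrix diffusion. Without this symmetry it is quadratic, with an elementary amplitude. The probability of a spacing larger than $S$ decays with an exponent of order $\min\{S^2,\,S+S^{3/2}\sqrt{\xi/L}\}$. Both results are proved uniformly in the number of channels, and so persist in the semiclassical limit. In that limit neither the Brody nor the Izrailev distribution is exact for this model at any finite, nonzero $L/\xi$.}

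\begin{document}
\maketitle

\section{Introduction}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, the levels of a classically chaotic system fluctuate like the eigenvalues of a large random matrix. This requires the classical transport time $t_T$ to be short compared with the Heisenberg time $t_H$. When the ratio $g=t_H/t_T$ decreases, the eigenstates localize dynamically and the statistics drifts towards the Poisson law \cite{Izr}. We ask what the distribution $P(S)$ of the unfolded spacings looks like during this crossover. Its cumulative distribution will be denoted by $W(S)$.

Batisti\'c, Manos and Robnik \cite{BMR} gave an empirical answer. For the kicked rotator and for the chaotic levels of a mixed-type billiard they obtained very accurate fits to the Brody law \cite{Brody},
\begin{equation}\label{brody}
1-W_B(S)=\exp(-{\rm const}\cdot S^{1+\beta}),
\end{equation}
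with $\beta=0.421$ and $\beta=0.444$, respectively. Izrailev's formula \cite{Izr}, which combines the same repulsion $P(S)\propto S^\beta$ with a Gaussian tail, did less well. They concluded that the repulsion follows a fractional power, and posed the derivation of (\ref{brody}) as an open problem. Further numerical work related $\beta$ to localization measures and to $t_H/t_T$ \cite{MR,BLR}.

The theory of this regime rests on the quasi-one-dimensional wire. The kicked rotator \cite{AZ}, rough billiards \cite{Frahm} and band matrices \cite{FM} are described by the same $\sigma$-model as the Dorokhov--Mello--Pereyra--Kumar (DMPK) wire with many channels \cite{BF,Bee}. That model has yielded the two-level correlation function for large $g$ \cite{AS,KM}, to first order in $\xi/L$ \cite{MM}, and, with numerical evaluation, across the crossover in the unitary class \cite{AF}. The spacing distribution, however, involves correlations of all orders. For band matrices, Wigner--Dyson statistics \cite{YY} and Poisson statistics \cite{FZ} are now proved on the two sides of the crossover. Ghosal and Remy \cite{GR} have constructed the limiting spectrum in between, for a ring in the unitary class, from the DMPK diffusion. Their main theorems give its existence and its two endpoints, but not the shape of $P(S)$.

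Here we obtain both ends of $W(S)$ for the closed DMPK wire defined in the next section. It has $n\ge2$ channels and reduced length $\tau=4L/\xi$. The Dyson index is $\nu=1$ with time-reversal symmetry, which is the case of \cite{BMR}, and $\nu=2$ without it. The semiclassical limit is $n\to\infty$ at fixed $\tau$, where $g=4/(\nu\tau)$. Put $p=1+\nu/2$. We prove two statements, for every $\tau>0$.

{\bf (I)} {\em Small spacings.} As $S\to0$,
\begin{equation}\label{small}
W(S)=\frac{\nu\pi^2}{6}\Big(1-\frac1{n^2}\Big)A_\nu(\tau)\,\frac{S^{\nu+1}}{\nu+1}\,\big[1+O(S^{1/12})\big],
\end{equation}
where the error bound depends on $\tau$ but not on $n$. The amplitude is
\begin{equation}\label{amp}
A_\nu(\tau)=\av{(\det T)^p},\qquad T=\frac1\tau\int_0^\tau Z_t\,dt,\qquad dZ=Z^{1/2}\,dM\,Z^{1/2},\quad Z_0=1 .
\end{equation}
In this It\^o equation $M$ is a $2\times2$ Brownian matrix, real symmetric for $\nu=1$ and Hermitian for $\nu=2$, with $dM_{11}^2=dM_{22}^2=dt$ and $|dM_{12}|^2=\nu\,dt/2$. One has $A_\nu>1$, and
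\begin{equation}\label{ampvalues}
A_2(\tau)=\frac{24}{\tau^4}\Big(\cosh\tau-1-\frac{\tau^2}2\Big),\qquad
c\,\tau^{-3}e^{3\tau/8}\le A_1(\tau)\le e^{3\tau/8}\quad(\tau\ge2).
\end{equation}
The formula for $A_2$ holds for all $\tau$.

{\bf (II)} {\em Large spacings.} For $S\ge1$ and $n\ge2S/\tau$,
\begin{equation}\label{large}
e^{-C\Phi(S)}\le1-W(S)\le Ce^{-c\Phi(S)},\qquad
\Phi(S)=\min\Big\{S^2,\;S+\frac{S^{3/2}}{\sqrt\tau}\Big\}.
\end{equation}
Throughout, $c$ and $C$ are positive numerical constants, independent of $n$, $\tau$ and $S$, which may change from line to line.

Every limit of $W$ as $n\to\infty$ at fixed $\tau$ inherits (\ref{small}) and (\ref{large}). If it were a Brody law, (I) would force $\beta=\nu$ and (II) would force $\beta=1/2$. If it were an Izrailev law, (I) would force $\beta=\nu$, and the Gaussian tail would contradict (II). For the wire, the problem posed in \cite{BMR} therefore has a negative answer.

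The exponents can be anticipated. At fixed $n$ the power $\nu$ is expected from the codimension of degeneracies; the content of (I) is the uniformity in $n$ and the nonperturbative amplitude. The power $3/2$ is suggested by inserting the number variance of Altshuler and Shklovskii \cite{AS} into the heuristic plasma model of \cite{AKL}. Our proofs use neither argument. They extend to many channels the counting of levels by a phase diffusion \cite{KS,VV}, which Kritchevski, Valk\'o and Vir\'ag \cite{KVV} applied to a single channel. In that case the repulsion is stronger than any power and the tail is Gaussian.

\section{Wire}

The wire occupies $0\le t\le\tau$. At energy $\lambda$ the right- and left-moving amplitudes $\psi_\pm\in\mathbb C^n$ obey the Stratonovich equations
\begin{equation}\label{model}
d\psi_+=\tfrac i2\lambda\psi_+dt+dw\circ\psi_-,\qquad
d\psi_-=-\tfrac i2\lambda\psi_-dt+dw^\dagger\circ\psi_+ .
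\end{equation}
Here $w$ is a complex Brownian matrix, symmetric if $\nu=1$. For any matrix $Q$,
\[
dw\,Q\,dw=0,\qquad dw\,Q\,dw^\dagger=2\cS(Q)\,dt,\qquad \cS(Q)=\tfrac18\big[\nu\tr Q+(2-\nu)Q^T\big].
\]
The reflection probability per unit length is $\kappa=2\cS(1)=(\nu n+2-\nu)/4$. The localization length \cite{Bee} is thus $\xi=(\nu n+2-\nu)/\kappa=4$. We close the wire by $\psi_+(0)=\psi_-(0)$ and $\psi_-(\tau)=R\psi_+(\tau)$, with $R$ drawn independently from the circular ensemble of index $\nu$.

A shift of $\lambda$ can be absorbed in the phases of $dw$ and $R$, so the spectrum is stationary. Let $N$ be the number of levels in $(0,\lambda]$, let $S=\av N$, and let $E(S)$ be the probability that $N=0$. Stationarity gives
\begin{equation}\label{palm}
E(S)=\int_S^\infty[1-W(S')]\,dS',\qquad \av{(N-1)_+}=S-1+E(S)=\int_0^SW(S')\,dS' .
\end{equation}

From now on all differentials are of It\^o type. The reflection matrix, defined by $\psi_+=r\psi_-$, obeys
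\[
dr=(i\lambda-\kappa)r\,dt+dw-r\,dw^\dagger r,\qquad r(0)=1 .
\]
It is unitary for real $\lambda$ and a contraction for ${\rm Im}\,\lambda>0$. To compare it with its value at $\lambda=0$, we introduce unitary matrices $u,v$, starting at $1$, by
\[
u^\dagger dw\,v^\dagger=da+i\,db,\qquad du=u\,(i\,db-\tfrac\kappa4dt),\qquad dv=(i\,db-\tfrac\kappa4dt)\,v .
\]
The Hermitian Brownian matrices $a,b$ are independent, with $da\,Q\,da=db\,Q\,db=\cS(Q)dt$. For $\nu=1$ they are real and $v=u^T$. The product $uv$ solves the equation for $r$ at $\lambda=0$. For $q=u^\dagger rv^\dagger$ the product rule gives
\begin{equation}\label{q}
dq=\big[i\lambda q+\kappa-\tfrac32\kappa q+(2q-1)\cS(q)\big]dt+da-q\,da\,q+i(1-q)\,db\,(1-q).
\end{equation}

Let $\alpha_1\le\dots\le\alpha_n\le\alpha_1+2\pi$ be the eigenphases of $q$, continuous in $(t,\lambda)$ and zero at $\lambda=0$. Put $s_j=\sin(\alpha_j/2)$ and $x_j=-\cot(\alpha_j/2)$. For a pair $j,k$ put $\delta=(\alpha_j-\alpha_k)/2$ and $c_\pm=\cos[(\alpha_j\pm\alpha_k)/2]$. Write $q+dq=q^{1/2}e^{id\Theta}q^{1/2}$ in the eigenbasis of $q$. By (\ref{q}) the noise in $d\Theta_{jk}$ is
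\[
-2\sin\tfrac{\alpha_j+\alpha_k}2\,da_{jk}-4s_js_k\,db_{jk}.
\]
Its variance rate is $4s_j^2$ for $j=k$, and $\frac\nu2(1+c_-^2-2c_-c_+)$ otherwise. The drift of $d\Theta_{jj}$ is $\lambda+\frac\nu4\sum_k(c_--2c_+)\sin\delta$. Second-order perturbation theory gives $d\alpha_j=d\Theta_{jj}+\frac12\sum_{k\ne j}|d\Theta_{jk}|^2\cot\delta$. Each $k\neq j$ thus contributes to the drift
\begin{equation}\label{pair}
\frac{\nu(c_--c_+)}{2\sin\delta}=\frac{\nu s_js_k}{\sin\delta}=\frac\nu{x_j-x_k},
\end{equation}
and, with independent standard Brownian motions $B_j$,
\begin{equation}\label{sine}
d\alpha_j=\lambda\,dt+2s_j\,dB_j+\nu\sum_{k\ne j}\frac{dt}{x_j-x_k}.
\end{equation}
For $n=1$ this is the equation of \cite{KVV}. Its counterpart at imaginary energy is known from amplifying and absorbing waveguides \cite{BPB}.

We use (\ref{sine}) only through smooth symmetric functions of the phases. A sum $\Lambda=\sum_jf(\alpha_j)$ has drift $\mu$ and variance rate $\chi$ given by
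\begin{equation}\label{ito}
\mu=\lambda\sum_jf'_j+\sum_jK_{jj}+\frac\nu2\sum_{j\ne k}K_{jk},\qquad
\chi=4\sum_js_j^2f_j'^2,\qquad K_{jk}=\frac{f'_j-f'_k}{x_j-x_k}.
\end{equation}
Here $f'_j=f'(\alpha_j)$, and $K_{jj}=2s_j^2f''(\alpha_j)$ is the limit of $K_{jk}$. While the phases lie in $[0,2\pi)$, $\Lambda$ is locally a smooth function of the matrix $q$. Hence (\ref{ito}) also holds, by continuity, where phases coincide. For $f(\alpha)=\alpha$, $\Lambda$ is the phase of $\det q$ and no restriction is needed.

The phases increase when the energy is raised on any part of the wire, since the time-delay matrix $-ir^\dagger\partial_\lambda r$ is positive. On a stretch where the energy is set to zero, $r$ and $uv$ follow the same flow. There $\dim\ker(1-q)$ is conserved, and no phase reaches or leaves a multiple of $2\pi$. It follows that for $\lambda>0$ all phases are nonnegative, and that $\alpha_n$ cannot return below $2\pi$ once it has reached that value.

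The levels are the zeros of $\det(1-Vq)$ at $t=\tau$. The matrix $V=vRu$ is circular and independent of $q$. Averaging over its overall phase shows that the mean of $N$ for a given wire is $\sum_j\alpha_j/2\pi$. By (\ref{ito}), the unfolding is therefore
\begin{equation}\label{unfold}
\omega\equiv n\lambda=2\pi S/\tau .
\end{equation}

Let $X=i(1+q)(1-q)^{-1}$, whose eigenvalues are $x_j$, and let $G$ be the same function of $V^\dagger$. Then $G$ has the Cauchy density, proportional to $\det(1+G^2)^{-1-\nu(n-1)/2}$. Each principal submatrix of $G$ has the Cauchy density of its own dimension \cite{Hua}. As the energy grows from zero, $X$ increases from $-\infty$, and its top eigenvalue reaches $+\infty$ when $\alpha_n=2\pi$. So $N$ is the number of positive eigenvalues of $X-G$ if $\alpha_n<2\pi$, and $N\ge1$ otherwise. This gives the exact representation
\begin{equation}\label{exact}
E(S)=\av{F(\alpha(\tau))},\qquad F(\alpha)={\rm Prob}(G>X)\ \ \mbox{if }\alpha_n<2\pi,
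\end{equation}
with $F=0$ otherwise. The conditional mean of $N$ shows that $F\ge1-\sum_j\alpha_j/2\pi$.

Finally, $F(\alpha(t))$ is a martingale when (\ref{q}) is run with $\lambda=0$ from any starting point. Indeed, attach an extra stretch of wire, held at zero energy and closed by a circular matrix. By the invariance of the noise, its reflection matrix is again circular. The probability of finding no level is thus unchanged, and the Markov property gives the claim.

\section{Small spacings}

We first average over the boundary. If $\alpha_n<\pi$, the matrix $Y=-X^{-1}$ is positive, with eigenvalues $y_j=\tan(\alpha_j/2)$. As $G$ and $-G$ have the same law, we may take $N$ to be the number of eigenvalues of $Y^{1/2}GY^{1/2}$ above $1$. This number increases with $Y$. Let $\eta=\tr Y$, and let $Y_\Pi$ be the compression of $Y$ to a uniformly random plane $\Pi$, real for $\nu=1$ and complex for $\nu=2$. We claim that, uniformly in $n$ and $Y>0$,
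\begin{equation}\label{static}
\av{(N-1)_+}_G=c_n\av{\det(nY_\Pi/\pi)^p}_\Pi+O(\eta^{2p+1/6}),\qquad
c_n=\frac{\nu\pi^2(1-n^{-2})}{6(\nu+1)(\nu+2)} .
\end{equation}
Minkowski's inequality gives $\av{\|nY_\Pi\|^j}=O(\eta^j)$ for each $j\ge1$. Also $\av N_G\le\eta/\pi$. It therefore suffices to treat small $\eta$.

We need three standard properties of the circular ensembles \cite{Mehta}, all uniform in $n$.

(a) At unfolded distance $s$ the two-level function is $(\nu\pi^2/6)(1-n^{-2})s^\nu+O(s^{\nu+1})$.

(b) The mean number of triples of eigenphases in an arc of length $\epsilon/n$ is $O(\epsilon^{3+3\nu})$.

(c) If an arc contains $m$ eigenphases on average, the deviation from $m$ has $L^j$ norm $O(\sqrt{1+m})$ for each $j$.

Properties (a) and (b) follow from the determinantal and Pfaffian correlation functions. Property (c) holds for $\nu=2$ because the count is a sum of independent Bernoulli variables \cite{HKPV}. It passes to $\nu=1$ by Jensen's inequality, because alternate points of two superposed independent $\nu=1$ spectra form a $\nu=2$ spectrum \cite{Gunson}.

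Write $G=\sum_i\gamma_ie_ie_i^\dagger$, where $\gamma_i=\cot(\phi_i/2)$ and $|\phi_1|\le|\phi_2|\le\dots\le\pi$. The $\phi_i$ form a circular ensemble, and the frame $e_i$ is uniform and independent of them. Split $G=G_0+G_1$, with the terms $i=1,2$ in $G_0$.

Both $\sum_{i\ge3}\gamma_i$ and $(\sum_{i\ge3}\gamma_i^2)^{1/2}$ have $L^5$ norm $O(n)$. To see this, take first the terms with $|\phi_i|\le1/n$. Together they are at most $2/|\phi_3|$ times their number. By (b), $(n|\phi_3|)^{-1}$ has bounded moments of each order below $6$. By (c) the number has bounded moments of every order, so H\"older's inequality applies. For $|\phi_i|>1/n$ we may restore the terms $i=1,2$, each at most $2n$ in modulus, and integrate by parts against the counting function. In the first sum the mean density drops out, since the cotangent is odd, and (c) leaves $C\int_{1/n}^\pi(n\phi)^{1/2}\phi^{-2}d\phi=O(n)$. The sum of squares has norm at most $C\int_{1/n}^\pi n\phi\,\phi^{-3}d\phi=O(n^2)$.

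A diagonal entry of $G_1$ is $\sum_{i\ge3}\gamma_i\zeta_i/\sum_i\zeta_i$. Here the $\zeta_i$ are squared moduli of independent standard Gaussian variables, and their sum is independent of their ratios. For given $\gamma_i$, the $L^5$ norm of this entry is therefore at most $C[\,|\sum_{i\ge3}\gamma_i|+(\sum_{i\ge3}\gamma_i^2)^{1/2}]/n$. By invariance and polarization, all entries of $G_1$ have bounded fifth moments. The Hilbert--Schmidt norm $\Delta$ of $Y^{1/2}G_1Y^{1/2}$ then satisfies
\[
\av{\Delta^5}=\Big\langle\Big(\sum_{j,k}y_jy_k|(G_1)_{jk}|^2\Big)^{5/2}\Big\rangle\le C\eta^5 .
\]
Since $G_0$ has rank two, $(N-2)_+\le\Delta^5$. Moreover $\Delta\le\eta^{1/6}$ outside an event of probability $O(\eta^{25/6})$. Let $J(z)$ be the probability that $Y^{1/2}G_0Y^{1/2}$ has two eigenvalues above $z$. We conclude that, up to $O(\eta^{25/6})$, the left side of (\ref{static}) lies between $J(1+\eta^{1/6})$ and $J(1-\eta^{1/6})$.

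Put $\vartheta_i=\tan(\phi_i/2)$ and let $\Pi$ be spanned by $e_1,e_2$. The event defining $J(z)$ is
\[
0<\vartheta_1e_1e_1^\dagger+\vartheta_2e_2e_2^\dagger<Y_\Pi/z\quad\mbox{on }\Pi .
\]
For $z\in[\frac12,\frac32]$ we replace its probability by the mean number of all pairs $\{i,j\}$ satisfying the same condition on their own plane. Any pair other than $\{1,2\}$ comes with a third eigenphase in $|\phi|\le4\|Y_\Pi\|$, so by (b) the error is $O(\eta^{3+3\nu})$. We then keep only the leading term of the pair density (a), which is proportional to $|\vartheta_i-\vartheta_j|^\nu$. This costs $O(\eta^{3+\nu})$.

Together with the uniform orientation of the two eigenvectors in $\Pi$, that leading term is a multiple of the Lebesgue measure on self-adjoint $2\times2$ matrices. The volume between $0$ and $Y_\Pi/z$ is proportional to $\det(Y_\Pi/z)^p$, as one sees by a congruence. For a scalar matrix $Y_\Pi/z=y$ the integral over the pair is $c_n(ny/\pi)^{2p}$, which fixes the factor. Hence
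\[
J(z)=c_nz^{-2p}\av{\det(nY_\Pi/\pi)^p}_\Pi+O(\eta^{2p+1}).
\]
Since $2p\le4$, this proves (\ref{static}).

We now average over the wire, allowing error bounds to depend on $\tau$. Expanding $q=1+i\lambda D+O(\lambda^2)$ in (\ref{q}) gives
\begin{equation}\label{D}
dD=dt-da\,D-D\,da+[\cS(D)-\tfrac\kappa2D]\,dt,\qquad D(0)=0 .
\end{equation}
For $\Lambda=\sum_j\alpha_j$, (\ref{ito}) gives $\mu=\omega$ and $\chi\le\Lambda^2$. Gronwall's inequality yields $\av{|\Lambda(\tau)|^j}=O(S^j)$ for each $j$. The same holds for $\lambda\tr D$, and at negative energies. Apply this at the energies $\pm\lambda/\sqrt S$. Outside an event of probability smaller than any power of $S$, all phases stay in $(-\pi,\pi)$ throughout that energy interval. By the Cauchy--Schwarz inequality and these moment bounds, the exceptional event is negligible in the averages below.

Outside it, $Y$ is an analytic function of the energy on that interval. It has nonnegative imaginary part in the upper half-plane, with $Y(0)=0$ and $Y'(0)=D/2$. Its Herglotz representation is $Y(\lambda)=\lambda\int(1-\lambda x)^{-1}d\rho(x)$, where $\rho$ is a positive matrix measure of mass $D/2$ on $|x|\le\sqrt S/\lambda$. Thus
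\[
\frac{\lambda D}{2(1+\sqrt S)}\le Y\le\frac{\lambda D}{2(1-\sqrt S)} .
\]
Applying (\ref{static}) to the two outer matrices, and using (\ref{palm}) and (\ref{unfold}), we get
\begin{equation}\label{intW}
\int_0^SW(S')\,dS'=c_nS^{2p}\av{\det(D_\Pi/\tau)^p}+O(S^{2p+1/6}).
\end{equation}

Solve the linear equation (\ref{D}) and reverse the order of the independent increments of $a$. This shows that $D(\tau)$ has the law of $\int_0^\tau U_tU_t^\dagger dt$, where $dU=-U(da+\frac\kappa4dt)$ and $U_0=1$. Such a representation of the time-delay matrix is due to Grabsch and Texier \cite{GT}. Since $da^2=\frac\kappa2dt$, we have $d(UU^\dagger)=-2U\,da\,U^\dagger$. The compression of $UU^\dagger$ to a fixed plane therefore obeys the closed equation for $Z$ in (\ref{amp}), {\em whatever the value of $n$}. So the average in (\ref{intW}) is $A_\nu(\tau)$. As $W$ is monotone, difference quotients of (\ref{intW}) with step $\pm S^{13/12}$ give (\ref{small}).

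To evaluate the amplitude we may take $n=2$. The eigenvalues $\ell_1,\ell_2$ of $D$ obey the linearization of (\ref{sine}),
\[
d\ell_j=dt+\ell_j\,dB_j+\frac\nu2\frac{\ell_1\ell_2}{\ell_j-\ell_k}\,dt\qquad(k\ne j).
\]
It\^o's formula for $\det(D+\tau-t)^p$, with $p-1=\nu/2$, gives
\begin{equation}\label{Aint}
A_\nu=1+\frac{p(p-1)}{2\tau^{2p}}\int_0^\tau(\tau-t)^2\av{(\ell_1-\ell_2)^2\det(D+\tau-t)^{p-2}}dt>1 .
\end{equation}
Furthermore,
\[
\frac d{dt}\av{\ell_1\ell_2}=2t-\frac\nu2\av{\ell_1\ell_2},\qquad
\frac d{dt}\av{(\ell_1-\ell_2)^2}=\av{(\ell_1-\ell_2)^2}+2(1+\nu)\av{\ell_1\ell_2}.
\]
For $\nu=2$ the solution is $\av{(\ell_1-\ell_2)^2}=12(\sinh t-t)$, and (\ref{Aint}) gives $A_2$ as in (\ref{ampvalues}).

For the bounds, let $Z_{t,t'}=U_t^{-1}Z_{t'}(U_t^\dagger)^{-1}$ for $t<t'$. It is independent of the noise before $t$ and is distributed as $Z_{t'-t}$. Polarizing the $2\times2$ determinant,
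\[
\det T=\frac1{\tau^2}\iint_{0<t<t'<\tau}\det Z_t\;\tr Z_{t,t'}\,dt\,dt' .
\]
Both $\det Z$ and $Z_{11}$ are geometric Brownian motions, with $\av{\det Z_t}=e^{-\nu t/2}$, $\av{(\det Z_t)^p}=1$ and $\av{(Z_t)_{11}^p}=e^{p(p-1)t/2}$. Jensen's inequality gives $A_\nu\le e^{p(p-1)\tau/2}$. Conversely, keep only $t\le1$ and $t'\ge\tau-1$, and average over the noise outside $[1,\tau-1]$, using $\av{UU^\dagger}=\av{U^\dagger U}=1$. The conditional mean of $\det T$ is at least $\tr Z_{1,\tau-1}/(e\tau^2)$. Jensen's inequality now gives $A_\nu\ge(e\tau^2)^{-p}e^{p(p-1)(\tau-2)/2}$. This completes the proof of (I).

There is an independent check. For small $\tau$, (\ref{Aint}) gives $A_\nu\simeq1+\nu(\nu+1)(\nu+2)\tau^2/720$. The $\sigma$-model correction of Kravtsov and Mirlin \cite{KM} adds $(s^2R_2)''/(45\nu g^2)$ to the Wigner--Dyson two-level function $R_2(s)\propto s^\nu$. With $g=4/(\nu\tau)$ the two results agree in both symmetry classes.

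\section{Large spacings}

For the upper bound we take $f(\alpha)=\alpha+\alpha^2/4\pi$ on $[0,2\pi)$, and put $\sigma=\sum_js_j$. Then $1\le f'\le2$, and (\ref{pair}) shows that $K_{jk}\ge s_js_k/\pi$ for all $j,k$. Therefore $\mu\ge\omega+\sigma^2/2\pi$ and $\chi\le16\min\{\sigma,\sigma^2\}$. For $\theta>0$ the drift of $e^{-\theta\Lambda}$ is at most
\begin{equation}\label{super}
\theta\Big[-\omega+8\theta\min\{\sigma,\sigma^2\}-\frac{\sigma^2}{2\pi}\Big]e^{-\theta\Lambda}.
\end{equation}

We first use this at $\lambda=0$ to show that
\begin{equation}\label{Fupper}
F\le Ce^{-c\Lambda^2}.
\end{equation}
Let $k$ be the number of phases in $[2\pi-\frac12,2\pi)$. If $G>X$, a $k\times k$ principal submatrix of $G$ exceeds $\cot\frac14$. All eigenphases of a circular ensemble of dimension $k$ then lie in an arc of length $\frac12$. Relative to the uniform measure their density is at most $\prod_{i<j}|e^{i\phi_i}-e^{i\phi_j}|^\nu$, the normalizing constant being at least $1$. Hence $F\le2^{-k(k-1)/2}$.

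Below $2\pi-\frac12$ we have $f(\alpha)\le\frac32\alpha\le36\sin(\alpha/2)$, so that $\Lambda\le36\sigma+10k$. Start the $\lambda=0$ diffusion with $\Lambda=\Lambda_0>0$, and stop it when $\Lambda\le\Lambda_0/2$ or $k\ge k_0=\lceil\Lambda_0/40\rceil$. Until then $\sigma\ge\Lambda_0/144$. The stopping time is finite, because $\sum_j\alpha_j$ is a bounded martingale with variance rate at least $4\sigma^2/n$. For $\theta=\Lambda_0/(2304\pi)$ the drift (\ref{super}) is nonpositive, so a stop of the first kind has probability at most $e^{-\theta\Lambda_0/2}$. Since $F$ is a martingale, its initial value is at most $e^{-\theta\Lambda_0/2}+2^{-k_0(k_0-1)/2}$. This is (\ref{Fupper}).

Now let $\lambda>0$. The bracket in (\ref{super}) is at most $-\omega$ if $\theta\le1/(16\pi)$, and at most $-\omega+32\pi\theta^2$ for every $\theta$. It is thus at most $-\omega/2$ whenever
\[
\theta\le\theta_*=\max\Big\{\frac1{16\pi},\sqrt{\frac S{32\tau}}\Big\}.
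\]
For such $\theta$, $\exp(\theta\omega t/2-\theta\Lambda)$ is a supermartingale until $\alpha_n$ reaches $2\pi$. Paths on which that happens do not contribute to (\ref{exact}). By (\ref{Fupper}), $F\le C\exp(\theta^2/4c-\theta\Lambda)$, and so
\[
E(S)\le C\exp(\theta^2/4c-\pi\theta S).
\]
With $\theta=\min\{\theta_*,2\pi cS\}$ the exponent is at most $-\pi\theta S/2$. This proves
\begin{equation}\label{Eupper}
E(S)\le Ce^{-c\Phi(S)}\quad\mbox{for all }n .
\end{equation}

For the lower bound we confine the phases to $[0,\pi)$. With $y=\tan(\alpha/2)$ we now take
\[
f=2y-\ln(1+y^2),\qquad f'=1-y+y^2,\qquad K_{jk}=y_jy_k(y_j+y_k-1).
\]
Put $m_1=\sum_jy_j$ and $m_2=\sum_jy_j^2$. Then $m_1\le\Lambda\le2m_1$. Using $\sum_jy_j^3\le m_1m_2$ and $f'\ge(1+y^2)/2$ in (\ref{ito}), we find
\[
\mu\le\omega+(\lambda+2m_1)m_2-\tfrac12m_1^2,\qquad\chi\ge m_2 .
\]
Let $h=\Lambda+h_0(t)$, with a deterministic $h_0\ge1$, and let $\Psi=e^{-4h^2}$. This bounded process tends to zero when $\alpha_n$ reaches $\pi$, and we keep it at zero afterwards. The assumption $n\ge2S/\tau$ means $\lambda\le\pi$. Hence $32h^2-4\ge28h^2\ge8h(\lambda+2m_1)$, and the drift of $\Psi$ satisfies
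\begin{equation}\label{sub}
\big[-8h(\mu+\dot h_0)+(32h^2-4)\chi\big]\Psi\ge-8h\big(\omega+\dot h_0-\tfrac12m_1^2\big)\Psi .
\end{equation}
We apply (\ref{sub}) three times.

First take $\lambda=0$ and $h_0=1$, so that $\Psi$ is a submartingale. The bounded martingale $\sum_j\alpha_j$ converges and has finite quadratic variation. If $\alpha_n$ never reaches $\pi$, this forces all phases to tend to $0$, and then $F\to1$. On every path, therefore, $\lim\Psi\le\lim F$. Taking averages gives $F\ge\exp[-4(\Lambda+1)^2]$ at every starting point.

Next take $\lambda>0$ and $h_0=1+\omega(\tau-t)$. Again $\Psi$ is a submartingale, and $\Psi\le F$ at $t=\tau$. Thus
\[
E(S)\ge\exp[-4(1+2\pi S)^2].
\]

Finally take $\lambda>0$ and $h_0=1$. The right side of (\ref{sub}) is negative only if $m_1<\sqrt{2\omega}$, so it is at least $-8\omega(1+2\sqrt{2\omega})\Psi$. Thus
\[
E(S)\ge\exp\big[-4-16\pi S\big(1+4\sqrt{\pi S/\tau}\big)\big].
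\]
Together the last two bounds give $E(S)\ge e^{-C\Phi(S)}$ for $S\ge1$.

It remains to pass from $E$ to $W$. By (\ref{palm}), for any $z>1$,
\[
\frac{E(S)-E(zS)}{zS}\le1-W(S)\le\frac{2E(S/2)}S .
\]
We have $\Phi(S/2)\ge\Phi(S)/4$, $\Phi(zS)\ge z\Phi(S)$ and $\Phi(S)\ge S\geq1$. By (\ref{Eupper}), a sufficiently large numerical constant $z$ gives $E(zS)\le E(S)/2$. This completes the proof of (II).

\section{Conclusions}

In the many-channel wire, localization changes the amplitude of the level repulsion and leaves its exponent intact. With time-reversal symmetry the amplitude grows as $\exp(3L/2\xi)$, up to a power of $L/\xi$. The exponent in the tail is of Wigner type, $S^2$, for $1\ll S\ll1/\tau$, and of Poisson type, $S$, for $1\ll S\ll\tau$. Beyond both scales, in the limit of many channels, it is of order $S^{3/2}/\sqrt\tau$ for every degree of localization. The Brody formula ties the two ends to a single exponent, and so cannot be exact.

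This is compatible with the quality of the fits in \cite{BMR}. Since $W\le1$, the linear repulsion can hold only for $S\lesssim A_1^{-1/2}$, a window that closes exponentially with $L/\xi$. The fitted tail exponents $1+\beta$ in \cite{BMR} also happen to be close to $3/2$. The quantities $W(S)/S^2$ at small $S$ and $-S^{-3/2}\ln[1-W(S)]$ at large $S$ should be more discriminating than a global fit.

The proofs concern the random model (\ref{model}). Their application to a particular billiard or kicked rotator rests on the $\sigma$-model correspondence, which is not a theorem. We have not determined the sharp constant in (\ref{large}), nor a closed form of (\ref{exact}) at intermediate $S$. Our semiclassical statements hold for every limit point of $W$ as $n\to\infty$; we have not proved that the limit is unique.

\end{document}
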